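\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\hs}{$d$-\textsc{Hitting Set}}
\newcommand{\psat}{\textsc{Pointed Sat}}
\newcommand{\collapse}{$\mathrm{coNP}\subseteq\mathrm{NP/poly}$}
\newcommand{\Keys}{\mathcal K}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Ask}{Ask}
\DeclareMathOperator{\Decide}{Decide}
\DeclareMathOperator{\reply}{reply}

\title{Lossy Kernels for $d$-Hitting Set\\ Cannot Be Much Smaller than Exact Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\hs{} asks for a smallest vertex set meeting all hyperedges of a hypergraph whose hyperedges have at most $d$ vertices. It has an exact kernel with $O(k^d)$ hyperedges and a $d$-approximate kernel of constant size. Lokshtanov, Panolan, Ramanujan, and Saurabh (STOC 2017) asked whether one can interpolate between the two.

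We show that one cannot. For all $d\ge3$ and $\varepsilon>0$, there is no $(d-\varepsilon)$-approximate kernel of size $O(k^{d-1-\varepsilon})$ unless \collapse.

In contrast, randomized protocols with a constant number of adaptive oracle calls of size $O(k^{1+\varepsilon})$ are known to achieve a ratio below $d$. Our proof uses a lower bound argument that is specific to a single call.
\end{abstract}

\section{Introduction}

A wide range of covering and deletion tasks are special cases of the following problem, where $d$ is a constant.

\begin{quote}
\hs\\
\emph{Input:} A hypergraph $H$ with at most $d$ vertices per hyperedge and a parameter $k\in\mathbb N$.\\
\emph{Task:} Find a set $S$ of vertices that meets every hyperedge and minimizes $\min\{|S|,k+1\}$.
\end{quote}

\noindent Two polynomial-time approaches to it are textbook material.

\paragraph{Exact data reduction.} The sunflower lemma allows us to discard all but $O(k^d)$ hyperedges without changing the solutions of size at most $k$~\cite{FG}. No accuracy is lost, but a large instance remains to be solved.

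\paragraph{Approximation.} The union of a maximal family of disjoint hyperedges is a solution. Nothing remains to be solved, but a factor of $d$ may be lost.

\bigskip\noindent Lossy kernelization~\cite{LPRS} treats these as two ends of one scale. An $\alpha$-approximate kernel shrinks the input so that solutions for the small instance can be translated back at a loss of a factor $\alpha$. We show that, for \hs, accepting a loss below $d$ reduces the exponent of the kernel size by at most one.

\paragraph{Known results.} Dell and van Melkebeek~\cite{DvM} excluded exact kernels of size $O(k^{d-\varepsilon})$ unless \collapse. Khot and Regev~\cite{KR} showed that the ratio $d$ is optimal under the Unique Games Conjecture, of which OpenAI~\cite{UG} recently gave a proof. There are also direct NP-hardness proofs for $d\ge4$~\cite{KM} and for $d=2$~\cite{VC}.

Lokshtanov et al.~\cite{LPRS} asked whether there are $\alpha$-approximate kernels of size $O(k^{f(\alpha)})$ for a continuous function $f$ with $f(1)=d$ and $f(d)=O(1)$. Fomin et al.~\cite{FLLSTZ} asked for a kernel with a loss qualitatively better than $d$ and with $O(k^{d-1-\varepsilon})$ bits, or at least that many vertices. They obtained lossy kernels with $O(k)$ vertices, and Sheng and Xiao~\cite{SX} obtained exact randomized kernels with $O(k\log^3k)$ vertices. Neither result lowers the exponent of the bit size.

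Fomin et al.\ did reduce the bit size in a stronger model. For every $\varepsilon>0$, they gave a randomized protocol with ratio strictly below $d$ that makes a constant number of adaptive oracle calls of size $O(k^{1+\varepsilon})$. They left open whether one call can beat size $O(k^d)$. Sharma and W\l odarczyk~\cite{SW} asked more generally whether protocols can outperform one-shot lossy kernels.

\paragraph{Our results.} For all $d\ge3$ and $\varepsilon>0$, we prove that \hs{} has no $(d-\varepsilon)$-approximate kernel with $O(k^{d-1-\varepsilon})$ bits unless \collapse{} (Theorem~\ref{thm:main}). Thus, $f(\alpha)\ge d-1$ for every $\alpha<d$. This gives negative answers to the question of Lokshtanov et al.\ and to the question of Fomin et al.\ about $O(k^{d-1-\varepsilon})$ bits.

The argument of Dell and van Melkebeek also applies to adaptive protocols, so it cannot be expected to yield such a bound. We instead reduce from a problem that is easy with two oracle calls and hard with one.

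\paragraph{Preliminaries.} We write $[n]=\{1,\dots,n\}$ and take logarithms to base two. The minimum size of a hitting set of $H$ is $\tau(H)$. A vertex set is \emph{independent} if it contains no hyperedge.

An \emph{$\alpha$-approximate kernel} of size $g(k)$ consists of two deterministic polynomial-time algorithms~\cite{LPRS}. The first maps $(H,k)$ to an instance of at most $g(k)$ bits. The second receives both instances and a $c$-approximate solution for the small one, and returns an $\alpha c$-approximate solution for $(H,k)$. We only use $c=1$ and $k=|V(H)|$. In this case, it returns a hitting set of size at most $\alpha\tau(H)$.

We read every bit string as a Boolean formula, where malformed strings are unsatisfiable. The \emph{rate-$\lambda$ sample} of a set contains each element independently with probability $\lambda$.

\paragraph{Paper outline.} Section~\ref{sec:round} introduces the problem that we reduce from and proves its hardness for one oracle call. Section~\ref{sec:main} reduces it to approximating \hs.

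\section{One-round protocols}\label{sec:round}

For every large $s$, let $F=O(\log s)$ and let $J\subseteq\{0,1\}^F$ be a nonempty set of \emph{pointers}, computable in time polynomial in $s$.

\begin{definition}
An instance of \psat{} consists of two families of $s$-bit formulas,
\[\Phi=(\varphi_{\ell,\beta})_{\ell\in[F],\,\beta\in\{0,1\}}\qquad\text{and}\qquad\Psi=(\psi_j)_{j\in J}.\]
We say that $\Phi$ \emph{points to} $i\in J$ if $\varphi_{\ell,\beta}$ is satisfiable exactly when $\beta=i_\ell$. In this case, the task is to decide whether $\psi_i$ is satisfiable. Otherwise, every answer is correct.
\end{definition}

\begin{definition}
A \emph{short one-round protocol} consists of polynomial-time algorithms $\Ask$ and $\Decide$ and an arbitrary function $\reply$ of polynomially bounded output length. On every instance, the message $\mu=\Ask(\Phi,\Psi)$ must have fewer than $|J|$ bits and $\Decide(\Phi,\Psi,\reply(\mu))$ must be a correct answer.
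\end{definition}

\begin{example}
With two rounds, it suffices to send $O(s\log s)$ bits: send $\Phi$, learn $i$, and then send $\psi_i$. With one round, the message has to be composed without knowing which of the $|J|$ formulas matters.
\end{example}

\noindent The next proof combines the covering argument of Fortnow and Santhanam~\cite{FS} with an argument in the style of those for membership comparable sets~\cite{ABG}.

\begin{proposition}\label{prop:round}
If \psat{} has a short one-round protocol for all large $s$, then \collapse.
\end{proposition}

\begin{proof}
A \emph{refuter} is a nondeterministic circuit on $s$ input bits that accepts only unsatisfiable formulas. Let $m=2F$ and $\delta=2^{-m-2}$, so that $1/\delta$ is polynomially bounded in $s$. We show that, for every nonempty set $W$ of unsatisfiable $s$-bit formulas, some refuter accepts at least a $\delta$-fraction of $W$. Its size is bounded by a polynomial independent of $W$. Applying this at most $s/\delta$ times to the formulas not yet accepted gives polynomial-size nondeterministic circuits for unsatisfiability.

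\emph{Step 1: excluding a pointer.} Let
\[C(\Phi,\mu,j)=\{\psi:\text{ some $\Psi$ with $\psi_j=\psi$ has }\Ask(\Phi,\Psi)=\mu\}.\]
If $\Phi$ points to $i$, then a refuter accepts all of $W\cap C(\Phi,\mu,i)$. It has $\Phi$, $i$, $\mu$, and $\reply(\mu)$ built in. It guesses $\Psi$ with its input in position $i$, and checks that $\Ask$ outputs $\mu$ and that $\Decide$ answers no. We may therefore assume that each such set contains less than a quarter of $W$.

There are at most $2^{ms+|J|}$ pairs $(\Phi,\mu)$. By Hoeffding's inequality and a union bound, there is a sequence $U$ of $u=8(ms+|J|)$ formulas from $W$ such that $C(\Phi,\mu,i)$ contains less than half of the entries of $U$ whenever $\Phi$ points to $i$.

Say that $\Phi$ \emph{excludes} $j\in J$ if, for some $\mu$, the set $C(\Phi,\mu,j)$ contains at least half of the entries of $U$. Given $U$, this has polynomial-size certificates, and $\Phi$ never excludes a pointer to which it points.

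Moreover, every $\Phi$ excludes some pointer. Consider the $u^{|J|}$ ways of filling $\Psi$ with entries of $U$. There are fewer than $2^{|J|}$ messages, so more than $(u/2)^{|J|}$ of these ways give the same message. Among them, some position $j$ receives more than $u/2$ different entries.

\emph{Step 2: obtaining a refuter.} For a tuple $x$ of formulas, let $\chi(x)$ be the bit vector indicating the satisfiable ones. View $\Phi$ as an $m$-tuple, and identify each pointer with the value of $\chi(\Phi)$ that points to it. Then every $m$-tuple excludes some vector, and never its own $\chi$-vector.

For an $r$-tuple $x$ and $v\in\{0,1\}^r$, let $p(x,v)$ be the probability, over a uniform $y\in W^{m-r}$, that $xy$ excludes a vector with prefix $v$. Let $\beta_r=\max_xp(x,\chi(x))$, where $x$ ranges over all $r$-tuples of $s$-bit formulas. We have $\beta_0=1$ and $\beta_m=0$. Hence, some $r$ satisfies
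\[\beta_{r-1}>2\beta_r+4\delta,\]
since otherwise $1+4\delta\le2^m\cdot4\delta=1$.

Let $x$ attain $\beta_{r-1}$, and put $g(\varphi)=p(x\varphi,\chi(x)1)$. If $\varphi$ is satisfiable, then $g(\varphi)\le\beta_r$. If $\varphi\in W$, then $p(x\varphi,\chi(x)0)\le\beta_r$. Thus, the mean of $g$ over $W$ is at least $\beta_{r-1}-\beta_r>\beta_r+4\delta$. It follows that $g>\beta_r+3\delta$ on at least a $\delta$-fraction of $W$.

By Hoeffding's inequality, some list of $O(s/\delta^2)$ tuples $y$ estimates $g(\varphi)$ within $\delta$ for all $2^s$ formulas $\varphi$. The refuter has $x$, $\chi(x)$, $U$, and this list built in. It accepts $\varphi$ if, for more than a $(\beta_r+2\delta)$-fraction of the listed $y$, it guesses a certificate that $x\varphi y$ excludes a vector with prefix $\chi(x)1$.
\end{proof}

\section{A lower bound for lossy kernels}\label{sec:main}

This section proves our main result.

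\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\varepsilon<1$. Unless \collapse, \hs{} has no $(d-\varepsilon)$-approximate kernel of size $O(k^{d-1-\varepsilon})$. This holds even if $k$ is the number of vertices and the kernel may output an instance of any optimization problem with polynomially bounded solution length.
\end{theorem}

\noindent We turn an instance of \psat{} into a hypergraph on roughly $|J|^{1/(d-1)}$ vertices. In the yes-case, about a $1/d$-fraction of the vertices hits all hyperedges. In the no-case, almost all vertices are needed.

A vertex carries a \emph{key} and a list of \emph{registers}. Each register is guarded by a \emph{probe}, which is a guess for a few symbols of the pointer. The intended solution evaluates the first register whose guess is right. This gives a complex number, and the vertex is selected if the number is close to a fixed sector of angle $2\pi/d$. Of $d$ vertices with suitably rotated registers, one is therefore always selected.

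To encode $\psi_i$, we use hyperedges whose vertices differ in the probes that are right for $i$. The keys ensure that these differences do not harm the solutions for other pointers.

Section~\ref{sec:keys} constructs the keys and Section~\ref{sec:reg} the registers. Section~\ref{sec:con} assembles the hypergraph, Section~\ref{sec:cor} proves the gap, and Section~\ref{sec:size} bounds the size.

\subsection{Keys}\label{sec:keys}

We give keys to $q$ \emph{parties}. Each key on its own is uniformly random, and every pointer accepts almost all keys. Nevertheless, any $d$ of the keys, together with constantly many symbols of the pointer, identify the pointer.

\begin{proposition}\label{prop:keys}
Let $q\ge d\ge3$ and $0<\varepsilon,\eta<1$. There are a finite alphabet $\Gamma$ and a constant $b$ such that, for every large power of two $h$, one can compute in $2^{O(h)}$ time a set $J\subseteq\Gamma^h$, a set $\Keys$, and subsets $\Keys_j\subseteq\Keys$ for $j\in J$ with the following properties.
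\begin{enumerate}[i)]
\item $|J|\ge2^h\cdot(2^h|\Keys|)^{d-1-\varepsilon}$, and $|\Keys_j|\ge(1-\eta)|\Keys|$ for all $j\in J$.
\item For each $i\in J$, there is a joint distribution of keys $K_P\in\Keys$ and $b$-element sets $T_{P,1},\dots,T_{P,q}\subseteq[h]$ for $P\in[q]$. For each fixed $P$, the variables $K_P,T_{P,1},\dots,T_{P,q}$ are uniform and independent.
\item With probability at least $1-\eta$ under this distribution, the following holds for all $j\in J\setminus\{i\}$. If $d$ distinct parties have their keys in $\Keys_j$, then $j$ differs from $i$ somewhere on $T_{P,a}$, for each of these parties $P$ and each $a\in[q]$.
\end{enumerate}
\end{proposition}

\noindent The proof rests on a way for three parties to reduce a sum over a large set to a sum over a constant-size sample, without any of them learning anything about the set.

Let $u<h$ be powers of two, $R=\log(h/u)$, and $\lambda_r=2^{-r}$. A \emph{ladder} is a sequence $(Y_1,\dots,Y_R)$ of subsets of $[h]$. In a \emph{random ladder}, the $Y_r$ are independent rate-$\lambda_r$ samples of $[h]$. For $g\colon[h]\to[0,1]$, write $g(Y)=\sum_{c\in Y}g(c)$. A ladder is \emph{accurate} for $g$ if
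\[|g(Y_r)/\lambda_r-g([h])|\le(\lambda_rh)^{-1/4}h\qquad\text{for all }r\in[R].\]
By Chebyshev's inequality, a random ladder fails to be accurate with probability at most $\sum_r(\lambda_rh)^{-1/2}\le4u^{-1/2}$.

\begin{lemma}\label{lem:ladder}
For every $X\subseteq[h]$, there is a joint distribution of ladders $Y^1,Y^2,Y^3$ and a set $T\subseteq[h]$ such that
\begin{enumerate}[i)]
\item each of $Y^1,Y^2,Y^3$ is a random ladder,
\item $T$ is a rate-$\lambda_R$ sample of $[h]$ and is independent of $(Y^1,Y^2)$, and
\item whenever all three ladders are accurate for two functions $g,g'$ that agree on $T$, we have $|g(X)-g'(X)|\le28u^{-1/4}h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the following choices independently. For each $r\in[R]$, put each element of $X$ into $A_r$ with probability $\lambda_r$, into $A'_r$ with probability $\lambda_r$, and into neither otherwise. Let $N_r$ be a rate-$\lambda_r$ sample of $[h]\setminus X$. Let $A^*$ and $N^*$ be rate-$\lambda_R$ samples of $X$ and $[h]\setminus X$, respectively. Define
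\begin{align*}
Y^1_r&=A_r\cup N_r,& Y^3_r&=A_{r+1}\cup A'_{r+1}\cup N_r\quad(r<R),& T&=A^*\cup N^*,\\
Y^2_r&=A'_r\cup N_r,& Y^3_R&=A^*\cup N_R.
\end{align*}
Since $2\lambda_{r+1}=\lambda_r$, (i) and (ii) hold.

For (iii), let $a_r=g(A_r\cup A'_r)/(2\lambda_r)$ for $r\le R$ and $a_{R+1}=g(A^*)/\lambda_R$. Then $a_1=g(X)$ and
\[a_r-a_{r+1}=\frac{g(Y^1_r)+g(Y^2_r)}{2\lambda_r}-\frac{g(Y^3_r)}{\lambda_r}.\]
Accuracy yields $|g(X)-a_{R+1}|\le2h\sum_r(\lambda_rh)^{-1/4}\le14u^{-1/4}h$. The same holds for $g'$, with the same value $a_{R+1}$ because $A^*\subseteq T$.
\end{proof}

\noindent We combine ladders with polynomial secret sharing~\cite{Sha} and Behrend's use of vectors of equal norm~\cite{Beh}. The latter also underlies the packing lemma of Dell and van Melkebeek~\cite{DvM}.

\begin{proof}[Proof of Proposition~\ref{prop:keys}]
Choose a prime $M>q$ with $M^\varepsilon\ge2^{9dq^5}$ and a positive rational $\xi\le\eta/(3q^2)$. Choose a power of two $u$ with
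\[4q^7u^{-1/2}\le\xi/2\qquad\text{and}\qquad56M^2u^{-1/4}\le1/(2dM).\]
We represent elements of $\mathbb F_M$ by $0,\dots,M-1$ and take inner products and norms over the reals.

\emph{Pointers.} Let $\Gamma$ be the set of the $M^{d-1}$ polynomials over $\mathbb F_M$ of degree at most $d-1$ with constant term zero. For $j\in\Gamma^h$ and distinct $P,P'\in[q]$, let $\delta^j_{PP'}$ be the vector with entries $(j_c(P)-j_c(P'))\bmod M$ for $c\in[h]$.

A Hamming ball of radius $h/M$ in $\Gamma^h$ has at most $2^hM^{(d-1)h/M}\le2^{dh}$ elements. Greedily choose words at pairwise distance more than $h/M$. Group them by their tuples of norms $(\|\delta^j_{PP'}\|)_{P,P'}$, and let $J$ be a largest group. There are at most $(M^2h)^{q^2}\le2^h$ groups, so
\begin{equation}\label{eq:J}
|J|\ge M^{(d-1)h}\,2^{-(d+1)h}.
\end{equation}

\emph{The distribution for $i$.} Choose $x\in\mathbb F_M^h$ uniformly, and give party $P$ the \emph{share} $x_P$ with $x_P(c)=(x(c)+i_c(P))\bmod M$. Consider every tuple $(P_0,a,P_1,P_2,P_3)\in[q]^5$ in which $P_1,P_2,P_3$ are distinct and $P_3\ne P_0$. Independently for each tuple, apply Lemma~\ref{lem:ladder} to
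\[X=\{c:x_{P_1}(c)<x_{P_3}(c)\},\]
and give $Y^1,Y^2,Y^3$ to $P_1,P_2,P_3$, respectively. Let $T'_{P_0,a}$ be the union of the sets $T$ over all tuples beginning with $P_0,a$.

The \emph{raw key} of a party consists of its share and its ladders. By symmetry, all parties hold the same number of ladders, which is at most $q^5$. Conditioned on $x$, the ladders of $P$ and the sets $T'_{P,1},\dots,T'_{P,q}$ are independent, because $P_3\ne P_0$. Their distributions depend on neither $x$ nor $i$. Thus, every raw key is a uniform vector together with independent random ladders.

Each $T'_{P,a}$ has expected size at most $q^3u$, so its size exceeds $b=\lceil q^3u/\xi\rceil$ with probability at most $\xi$. In that case, let $T_{P,a}$ be a fresh uniform $b$-set. Otherwise, let it be a uniform $b$-element superset of $T'_{P,a}$. By symmetry, $T_{P,a}$ is uniform.

\emph{Good keys.} A raw key with share $y$ is \emph{good} for $j$ if, for $g\equiv1$ and for every $g=\delta^j_{PP'}/M$, all its ladders are accurate for $g$ and
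\[\Bigl|\langle y,g\rangle-\tfrac{M-1}2\,g([h])\Bigr|\le h^{2/3}.\]
By the choice of $u$ and Chebyshev's inequality, a random raw key is good for a fixed $j$ with probability at least $1-\xi$ when $h$ is large.

\emph{Identification.} Suppose that all $q$ raw keys are good for $i$ and that no $T'_{P,a}$ has more than $b$ elements. Consider $d$ parties whose raw keys are also good for $j\in J$. Suppose that $j$ agrees with $i$ on $T_{P_0,a}$, where $P_0$ is one of them. We show that $j=i$.

Fix $P_3\ne P_0$ among the $d$ parties. Let $P_1\ne P_3$ be any of them, and choose a third one $P_2\notin\{P_1,P_3\}$. This is where we use $d\ge3$. Put $\delta=\delta^i_{P_1P_3}$ and $\delta'=\delta^j_{P_1P_3}$. Over the integers, $x_{P_1}-x_{P_3}=\delta-M\mathbf 1_X$. The condition on shares therefore gives
\[|\langle\delta,g\rangle-Mg(X)|\le2h^{2/3}\qquad\text{for }g\in\{\delta/M,\ \delta'/M\}.\]
These two functions agree on $T_{P_0,a}$. Using $\|\delta\|=\|\delta'\|$ and Lemma~\ref{lem:ladder}(iii) for the tuple $(P_0,a,P_1,P_2,P_3)$, we get
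\[\|\delta-\delta'\|^2=2\langle\delta,\delta-\delta'\rangle\le8Mh^{2/3}+56M^2u^{-1/4}h\le\frac h{dM}.\]
Hence, the integer vectors $\delta$ and $\delta'$ differ in at most $h/(dM)$ coordinates. Let $P_1$ range over its $d-1$ choices. For all but at most $h/M$ coordinates $c$, the polynomial $i_c-j_c$ then takes the same value at $d$ distinct points. It is thus constant, and therefore zero. By the minimum distance of $J$, we have $j=i$.

\emph{Making keys uniform.} A ladder that is accurate for $g\equiv1$ satisfies $|Y_r|\le2\lambda_rh$ for all $r$. The number of ladders with these size bounds is at most
\[\prod_r\bigl(\mathrm e/(2\lambda_r)\bigr)^{2\lambda_rh}\le2^{5h}.\]
Merge all raw keys containing any other ladder into one key, which is good for no pointer. This leaves $N\le M^h2^{5q^5h}+1$ keys.

Let $\Keys$ contain $\lceil pN/\xi\rceil$ copies of each key of probability $p$, and let $\Keys_j$ consist of the copies of the keys that are good for $j$. A random copy of a random raw key is within total variation distance $\xi$ of uniform on $\Keys$. Each party can therefore make its key exactly uniform, using fresh randomness, by changing it with probability at most $\xi$.

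This proves (ii) and $|\Keys_j|\ge(1-2\xi)|\Keys|$. Property (iii) fails with probability at most $(2q+q^2)\xi\le\eta$. For large $h$, we have $|\Keys|\le M^h2^{6q^5h}$, so (i) follows from \eqref{eq:J} and the choice of $M$. All sets and probabilities can be computed by enumeration in $2^{O(h)}$ time.
\end{proof}

\subsection{Registers}\label{sec:reg}

The definitions and the lemma in this subsection adapt the construction and soundness argument of OpenAI~\cite{VC} for \textsc{Vertex Cover}. The pairwise questions, the resampling of one position, and the extraction of lists from gradients are due to that work. We need complex weights and functions that need not be odd, so we give a full proof.

Consider a finite set of Boolean variables. For a partial assignment $z$ and a tuple $X$ of variables, the bit string $z(X)$ is defined if $z$ assigns all variables in $X$. Write $e(\theta)=\exp(\sqrt{-1}\,\theta)$.

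\begin{definition}
A \emph{register} of length $D$ is a sequence $\omega=(X_p,\theta_p)_{p\in[D]}$, where $X_p$ is a tuple of variables and $\theta_p\colon\{0,1\}^{|X_p|}\to\mathbb R/2\pi\mathbb Z$ is a table of angles. Its value under a partial assignment $z$ is
\[\omega(z)=\sum_{p\,:\,z(X_p)\text{ defined}}e\bigl(\theta_p(z(X_p))\bigr).\]
A nonempty family $\mathcal Z$ of partial assignments defines the pseudometric $\rho_{\mathcal Z}(\omega,\omega')=\max_{z\in\mathcal Z}|\omega(z)-\omega'(z)|$.
\end{definition}

Let $(X,Y)$ be a random pair of variable tuples of fixed lengths, called \emph{questions}. The pair is \emph{$\zeta$-sound} for $\mathcal Z$ if, for all maps $\sigma,\sigma'$ from tuples to bit strings,
\[\Pr[\,\exists z\in\mathcal Z:\ z(X)=\sigma(X)\text{ and }z(Y)=\sigma'(Y)\,]\le\zeta.\]
To form a \emph{random register}, draw an independent copy $(X_{pp'},X_{p'p})$ of $(X,Y)$ for all $p<p'$ in $[D]$. Let $X_p$ be the concatenation of the $X_{pp'}$ over all $p'\ne p$. Choose all angles independently and uniformly.

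\begin{lemma}\label{lem:conc}
For every $0<\nu<1$, there are $\zeta>0$ and $D_0$ such that the following holds for all $D\ge D_0$. If the questions are $\zeta$-sound for $\mathcal Z$ and the real function $f$ on registers is $1$-Lipschitz for $\rho_{\mathcal Z}$, then a random register satisfies
\[\E_X\Var_\theta f\le\nu D.\]
\end{lemma}

\begin{proof}
Let $g=\lceil8/\nu\rceil$, $\zeta=\nu^2/(16g^2)$, and $D_0=32g^2/\nu$. Suppose that $\E_X\Var_\theta f>\nu D$. Changing one pair $(X_p,\theta_p)$ changes $f$ by at most $2$. Below, $\|\cdot\|$ is the $L^2$-norm.

\emph{Step 1: retaining variance with little information.} For a $g$-set $B\subseteq[D]$ and $p\in B$, let $G_{B,p}$ be the conditional expectation of $f$ given
\begin{itemize}
\item $X_p$ and $\theta_p$,
\item the angles of all positions outside $B$, and
\item the questions of all pairs not contained in $B$.
\end{itemize}
Let $v_{B,p}=\E\Var_{\theta_p}G_{B,p}$. Write $f=\sum_{S\subseteq[D]}f_S$ for the Efron--Stein decomposition~\cite{ES} with respect to $\theta_1,\dots,\theta_D$, taken for each fixed choice of questions. Then $\sum_{S\ne\emptyset}\|f_S\|^2>\nu D$, and $\sum_{S\ni r}\|f_S\|^2\le4$ for every $r$.

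We use three kinds of averaging operators. The operator $E_{rr'}$ averages over the pair $(X_{rr'},X_{r'r})$. The operator $R_{rp}$ averages over $X_{rp}$ conditioned on $X_{pr}$. Finally, $R_r=\prod_{p\ne r}R_{rp}$. These are orthogonal projections and commute with $f\mapsto f_S$. Since $R_r$ resamples only $X_r$, and $E_{rr'}$ affects only $X_r$ and $X_{r'}$,
\[\|f-R_rf\|^2\le4\qquad\text{and}\qquad\|f-E_{rr'}f\|^2\le16.\]

Fix a $(g-1)$-set $B'$. For $p\notin B'$, let $\Pi_p=\prod_{r\in B'}R_{rp}\prod_{\{r,r'\}\subseteq B'}E_{rr'}$. Then
\[v_{B'\cup\{p\},p}=\sum_{S\ni p,\ S\cap B'=\emptyset}\|\Pi_pf_S\|^2.\]
The factors of $\Pi_p$ act on different pairs and therefore commute. Also, $R_r\le R_{rp}$ as projections. Hence,
\[\|\Pi_pf_S\|^2\ge\|f_S\|^2-\sum_{r\in B'}\|f_S-R_rf_S\|^2-\sum_{\{r,r'\}\subseteq B'}\|f_S-E_{rr'}f_S\|^2.\]
The right-hand side does not depend on $p$. Choose one $p\in S$ for each nonempty $S$ disjoint from $B'$, and sum over $S$. We obtain
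\[\sum_{p\notin B'}v_{B'\cup\{p\},p}\ge\nu D-4g-4g-8g^2\ge\nu D/2.\]
Averaging over $B'$ gives a $g$-set $B$ with $\sum_{p\in B}v_{B,p}\ge g\nu/2$. Fix this set and write $G_p=G_{B,p}$.

\emph{Step 2: extracting lists.} Being Lipschitz in the angles, $f$ is differentiable almost everywhere. Let $\partial_{p,y}$ denote the derivative with respect to $\theta_p(y)$. For lists $L_p\subseteq\{0,1\}^{|X_p|}$, $p\in B$, let
\[Z=\max_{z\in\mathcal Z}|\{p\in B:z(X_p)\in L_p\}|.\]
Moving each listed angle by $\pm t$ moves the register by at most $|t|Z$. Choosing the signs of the derivatives gives
\begin{equation}\label{eq:grad}
\sum_{p\in B}\sum_{y\in L_p}|\partial_{p,y}f|\le Z.
\end{equation}
In particular, $\sum_y|\partial_{p,y}f|\le1$ for each $p\in B$. The same holds for $G_p$, because $\partial_{p,y}G_p$ is the conditional expectation of $\partial_{p,y}f$.

Now take $L_p=\{y:|\partial_{p,y}G_p|\ge\nu/4\}$, so that $|L_p|\le4/\nu$. This list is determined by the data on which $G_p$ is conditioned. Jensen's inequality and the Poincar\'e inequality on the torus give
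\[\E\sum_{y\in L_p}|\partial_{p,y}f|\ge\E\sum_{y\in L_p}|\partial_{p,y}G_p|\ge\E\sum_y|\partial_{p,y}G_p|^2-\frac\nu4\ge v_{B,p}-\frac\nu4.\]
By \eqref{eq:grad}, $\E Z\ge g\nu/4\ge2$.

\emph{Step 3: applying soundness.} Call $p<p'$ in $B$ \emph{linked} if some $z\in\mathcal Z$ has $z(X_p)\in L_p$ and $z(X_{p'})\in L_{p'}$. Fix all angles, and all questions except $(X_{pp'},X_{p'p})$. Then $L_p$ depends only on $X_{pp'}$, and $L_{p'}$ only on $X_{p'p}$. Choosing a rank in each list and restricting the two strings to these questions defines maps $\sigma,\sigma'$, with arbitrary values where a list is too short. Thus, $p$ and $p'$ are linked with probability at most $(4/\nu)^2\zeta=1/g^2$.

Since $Z$ is at most one plus the number of linked pairs, $\E Z\le3/2$. This is a contradiction.
\end{proof}

\subsection{Construction}\label{sec:con}

We use two standard results on probabilistically checkable proofs.

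\begin{lemma}[Assignment testers~\cite{BGHSV,Din}]\label{lem:test}
There are constants $k_0$ and $c_0>0$ and a polynomial-time algorithm that maps a nondeterministic circuit to a nonempty list of constraints. Each constraint reads $k_0$ Boolean variables, which are circuit inputs or new variables. Every accepted input extends to an assignment satisfying all constraints. Every assignment whose input part has relative distance more than $1/100$ from all accepted inputs violates at least a $c_0$-fraction of the constraints.
\end{lemma}

\noindent The cited results concern deterministic circuits. To obtain this version, make the witness part of the input, and repeat the original input until it forms at least half of the new one. Let the circuit check that the copies are equal, apply the tester with distance $1/200$, and identify the copies again.

\begin{lemma}[Parallel repetition~\cite{Raz}]\label{lem:raz}
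For all $c,\zeta>0$ and every bound on the answer length, there is an $r$ such that the $r$-fold parallel repetition of every two-prover game of value at most $1-c$ obeying this bound has value at most $\zeta$.
\end{lemma}

\paragraph{Constants.} Let $S\subseteq\mathbb C$ be the closed sector with apex $0$ between the angles $0$ and $2\pi/d$. We choose the following constants in order. They depend only on $d$ and $\varepsilon$.
\begin{enumerate}
\item Let $\gamma=\varepsilon/(d(d+1))$. Choose $\eta\le\gamma/20$ with $1/\eta\in\mathbb N$, and let $q=d/\eta^2$.
\item Take $\Gamma$ and $b$ from Proposition~\ref{prop:keys}, and let $m=|\Gamma|^b/\eta$.
\item Choose $0<a<1$ such that, for all large $D$, a sum of $D$ independent uniform points of the unit circle lies within distance $2a\sqrt D$ of $S$ with probability at most $1/d+\eta$. This is possible by the central limit theorem.
\item Let $\nu=\eta\gamma a^2/(8dqm)$. Take $\zeta$ and a sufficiently large $D\ge D_0$ from Lemma~\ref{lem:conc}. Let $t=a\sqrt D$ and $L=\lceil4\pi D/t\rceil$.
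\end{enumerate}
Rounding all angles of a register down to multiples of $2\pi/L$ changes each of its values by at most $t/2$.

Let $h=\Theta(\log s)$ be a power of two, to be fixed in Section~\ref{sec:size}. Take $J$, $\Keys$, and the sets $\Keys_j$ from Proposition~\ref{prop:keys}. Writing symbols in binary, we regard $J$ as a subset of $\{0,1\}^F$ with $F=h\lceil\log|\Gamma|\rceil$. Let $(\Phi,\Psi)$ be an instance of \psat{} for this set $J$.

\paragraph{Variables and constraints.} Let $f_0=\lceil\sqrt F\rceil$. Arrange the bits of $j\in\{0,1\}^F$ in an $f_0\times f_0$ matrix, padded with zeros, and let $Q_j$ be the table of the corresponding bilinear form over $\mathbb F_2$. For large $s$, it has $4^{f_0}\le s$ entries. With unit vectors $\mathbf e_x,\mathbf e_y$, we have for all $w,w'$ that
\begin{equation}\label{eq:dec}
Q_j(w,w')+Q_j(w+\mathbf e_x,w')+Q_j(w,w'+\mathbf e_y)+Q_j(w+\mathbf e_x,w'+\mathbf e_y)=j_{xy}.
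\end{equation}
Let $\Enc$ be a polynomial-time computable binary code for $s$-bit strings with relative distance at least $1/10$. Apply Lemma~\ref{lem:test} to two circuits on disjoint variables.
\begin{itemize}
\item The first accepts exactly the tables $Q_j$, $j\in\{0,1\}^F$, for which all $\varphi_{\ell,j_\ell}$ are satisfiable. Its inputs are the \emph{table variables}.
\item The second accepts exactly the words $\Enc(\psi)$ for which $\psi$ is satisfiable. Its inputs are the \emph{code variables}.
\end{itemize}
We call the resulting constraints \emph{tester constraints}.

A \emph{probe} is a pair $\pi=(T,\alpha)$ of a $b$-set $T\subseteq[h]$ and $\alpha\in\Gamma^T$. It \emph{matches} $j$ if $j|_T=\alpha$. The system $\mathcal C_\pi$ consists of the tester constraints and, for each bit prescribed by $\pi$, all equations \eqref{eq:dec} on the table variables with that bit as right-hand side. For a formula $\psi$, the system $\mathcal C_\psi$ consists of the tester constraints and unary constraints setting the code variables to $\Enc(\psi)$.

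A partial assignment is \emph{valid} for a system if it violates no constraint whose variables it all assigns. Restrictions of valid assignments are valid.

\paragraph{Questions.} A \emph{query} for a probe $\pi$ is the tuple of $2k_0+5$ variables consisting of
\begin{itemize}
\item the variables of one random constraint from each of the two testers,
\item one random code variable, and
\item the four table variables in \eqref{eq:dec}, for a random bit prescribed by $\pi$ and random $w,w'$.
\end{itemize}
We call the last four the \emph{decoding entries}. The question $X$ is the concatenation of $r$ independent queries, and $Y$ consists of one random entry from each of them. The constant $r$ comes from Lemma~\ref{lem:sound} below.

A \emph{seed} specifies all random choices for the $\binom D2$ question pairs of a register. It names a prescribed bit by its rank among the bits prescribed by the probe. Thus, the set of seeds does not depend on the probe. Moreover, the tuples that one seed produces for different probes differ only in decoding entries.

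\paragraph{The hypergraph.} A vertex of $H$ consists of
\begin{itemize}
\item a party $P\in[q]$ and a key $K\in\Keys$, and
\item for every $\kappa\in[m]$, a probe $\pi_\kappa$, a seed, and angle tables whose entries are multiples of $2\pi/L$.
\end{itemize}
The data for index $\kappa$ determine a register $\omega_\kappa$. Let $n$ be the number of vertices.

A \emph{scenario} is a pair $(j,z)$, where $j\in J$ and $z$ is a partial assignment that is valid for $\mathcal C_{\psi_j}$ and sets all table variables according to $Q_j$. The scenario \emph{spares} a vertex if
\begin{enumerate}[i)]
\item its key lies in $\Keys_j$,
\item one of its probes matches $j$, and
\item for the first such probe $\pi_\kappa$, the number $\omega_\kappa(z)$ has distance more than $t$ from $S$.
\end{enumerate}
For a set of $d$ vertices, consider the scenarios that assign precisely the table variables and the variables in the registers of these vertices. The set is a hyperedge of $H$ if none of these scenarios spares all $d$ vertices.

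\subsection{Correctness}\label{sec:cor}

Throughout this subsection, $\Phi$ points to $i\in J$. We begin with the yes-case.

\begin{proposition}\label{prop:yes}
If $\psi_i$ is satisfiable, then $\tau(H)\le(1/d+\gamma)n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}, there is a scenario $(i,z)$ in which $z$ assigns all variables. The vertices it spares form an independent set, because the relevant restriction of $z$ spares any $d$ of them.

A uniformly random vertex violates condition (i) with probability at most $\eta$. It violates (ii) with probability $(1-|\Gamma|^{-b})^m\le\exp(-1/\eta)\le\eta$. Given its probes and seeds, $\omega_\kappa(z)$ is a sum of $D$ independent uniform $L$-th roots of unity. By the choice of $a$ and $L$, condition (iii) fails with probability at most $1/d+\eta$. Hence, the vertices that are not spared form a hitting set of size at most $(1/d+3\eta)n$.
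\end{proof}

\noindent For the no-case, we first check that Lemma~\ref{lem:conc} applies to every register.

\begin{lemma}\label{lem:sound}
There is a constant $r$, depending only on $d$ and $\varepsilon$, such that the questions for every probe $\pi$ are $\zeta$-sound
\begin{enumerate}[i)]
\item for the valid partial assignments of $\mathcal C_\pi$, if $\pi$ does not match $i$, and
\item for those of $\mathcal C_{\psi_i}$, if $\psi_i$ is unsatisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that the restriction of any total assignment to a random query is invalid with probability at least
\[c=\min\Bigl\{c_0,\ \frac1{100},\ \frac{0.96}{b\lceil\log|\Gamma|\rceil}\Bigr\}.\]

(i) The first circuit accepts only $Q_i$. If the table part has distance more than $1/100$ from $Q_i$, then Lemma~\ref{lem:test} applies. Otherwise, consider a bit on which $\pi$ disagrees with $i$. Each of its four decoding entries is uniform, so all four agree with $Q_i$ with probability at least $0.96$. They then violate the corresponding equation of $\mathcal C_\pi$.

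(ii) If the code part has distance more than $1/100$ from $\Enc(\psi_i)$, then the random code variable violates its constraint with probability more than $1/100$. Otherwise, the code part has distance at least $9/100$ from all accepted inputs, and Lemma~\ref{lem:test} applies.

Now consider the game in which one prover gets a query and the other gets a random entry of it. They win if the first gives a valid assignment to the query and the second agrees with it. A strategy of the second prover is a total assignment, so the value is at most $1-c/(2k_0+5)$. Answers to $X$ and $Y$ that come from a common valid partial assignment win all $r$ repetitions. Lemma~\ref{lem:raz} thus provides $r$.
\end{proof}

\begin{proposition}\label{prop:no}
If $\psi_i$ is unsatisfiable, then $\tau(H)>(1-\gamma)n$.
\end{proposition}

\begin{proof}
Let $I$ be any set of at least $\gamma n$ vertices. We find a hyperedge in $I$.

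\emph{Step 1: an experiment.} Draw the keys $K_P$ and the sets $T_{P,1},\dots,T_{P,q}$ for $i$ from Proposition~\ref{prop:keys}. Independently, draw $m$ uniform probes and $m$ uniform seeds. Call an index $\kappa\in[m]$ \emph{private} if its probe matches $i$, and \emph{common} otherwise.

All parties use the same seeds. Party $P$ obtains its list of probes by replacing the probe at the $l$-th private index by $(T_{P,l},i|_{T_{P,l}})$, for each $l\le q$ for which this index exists. By Proposition~\ref{prop:keys}(ii), the key, probes, and seeds of each fixed party are uniform and independent.

The expected number of private indices is $1/\eta$. Therefore, except with probability $2\eta$,
\begin{equation}\label{eq:event}
\text{at most $q$ indices are private, and the event in Proposition~\ref{prop:keys}(iii) holds.}
\end{equation}

Given the outcome of the experiment, choose uniform angles $\theta$ for all $m$ registers of $P$. Call $P$ \emph{rich} if rounding them yields a vertex in $I$ with probability at least $\gamma/2$. Averaged over $P$ and the experiment, this probability is $|I|/n\ge\gamma$. The expected fraction of rich parties is thus at least $\gamma/2$. Hence, with probability at least $\gamma/4$, at least $\gamma q/4\ge d$ parties are rich.

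\emph{Step 2: concentration.} Fix the keys and probes. For a common index $\kappa$, let $\rho_\kappa$ be the pseudometric given by the valid partial assignments of $\mathcal C_{\pi_\kappa}$. For a private index, use $\mathcal C_{\psi_i}$ instead. Let $I_P$ be the set of vertices in $I$ that have party $P$ and the key and probes of $P$, with arbitrary seeds and angles. Define
\[f_P(\omega_1,\dots,\omega_m)=\min\Bigl\{t,\ \min_{v\in I_P}\max_{\kappa\in[m]}\rho_\kappa(\omega_\kappa,\omega^v_\kappa)\Bigr\},\]
where $\omega^v_\kappa$ is the $\kappa$-th register of $v$ and an empty minimum is infinite.

This function is $1$-Lipschitz in each register. Variance is subadditive over independent variables~\cite{ES}. Applying Lemmas~\ref{lem:conc} and~\ref{lem:sound} to one register at a time therefore gives
\[\E_{\mathrm{seeds}}\Var_\theta f_P\le m\nu D.\]
By Markov's inequality and the choice of $\nu$, except with probability $\eta$, all parties satisfy
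\begin{equation}\label{eq:var}
\Var_\theta f_P<\gamma t^2/(8d).
\end{equation}
Since $3\eta<\gamma/4$, we can fix an outcome that satisfies \eqref{eq:event} and \eqref{eq:var} and has $d$ rich parties $P_1,\dots,P_d$.

For a rich party, $f_P\le t/2$ with probability at least $\gamma/2$. If also $f_P=t$ with probability at least $1/d$, then the variance would be at least $(\gamma/2)(1/d)(t/2)^2$, contradicting \eqref{eq:var}. Thus,
\begin{equation}\label{eq:near}
\Pr\nolimits_\theta[f_{P_l}=t]<1/d\qquad\text{for all }l\in[d].
\end{equation}

\emph{Step 3: rotating.} Consider the tuple in position $p$ of register $\kappa$ of party $P_l$. Let $\mu^l_{\kappa,p}$ be the bit string that holds the $Q_i$-values in its decoding entries and zeros elsewhere. From one uniform choice $\theta$ of angles, define angles for $P_l$ by
\[\theta^l_{\kappa,p}(y)=\theta_{\kappa,p}(y\oplus\mu^l_{\kappa,p})+2\pi l/d.\]
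Let $\omega^l_\kappa$ be the resulting registers. Each $\theta^l$ is uniform. By \eqref{eq:near} and a union bound, there are a choice of $\theta$ and vertices $v_l\in I_{P_l}$ with
\begin{equation}\label{eq:close}
\rho_\kappa(\omega^l_\kappa,\omega^{v_l}_\kappa)<t\qquad\text{for all }l\in[d]\text{ and }\kappa\in[m].
\end{equation}
These $d$ vertices are distinct, since their parties are.

\emph{Step 4: the vertices form a hyperedge.} Suppose that a scenario $(j,z)$ spares all of them. We claim that the first index $\kappa$ whose probe matches $j$ is the same for all $v_l$, that $z$ is valid for the system defining $\rho_\kappa$, and that some $w\in\mathbb C$ satisfies
\begin{equation}\label{eq:rot}
\omega^l_\kappa(z)=e(2\pi l/d)\,w\qquad\text{for all }l\in[d].
\end{equation}

First, let $j\ne i$. All $d$ keys lie in $\Keys_j$. By \eqref{eq:event}, none of the private probes of $P_1,\dots,P_d$ matches $j$. The first matching index $\kappa$ is thus common and the same for all of them. Since $z$ sets the table to $Q_j$ and $\pi_\kappa$ matches $j$, the assignment $z$ is valid for $\mathcal C_{\pi_\kappa}$. The registers $\omega^l_\kappa$ have identical tuples and identical strings $\mu^l_{\kappa,p}$, which gives \eqref{eq:rot}.

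Second, let $j=i$. Then $\kappa$ is the first private index, and $z$ is valid for $\mathcal C_{\psi_i}$ by the definition of a scenario. The tuples $X^l_{\kappa,p}$ of the different parties differ only in decoding entries, and $z$ sets these according to $Q_i$. Hence, $z(X^l_{\kappa,p})$ is defined either for all $l$ or for none. When it is defined, $z(X^l_{\kappa,p})\oplus\mu^l_{\kappa,p}$ does not depend on $l$. This again gives \eqref{eq:rot}.

One of the $d$ numbers in \eqref{eq:rot} lies in $S$. For this $l$, \eqref{eq:close} shows that $\omega^{v_l}_\kappa(z)$ has distance less than $t$ from $S$. Thus, $v_l$ is not spared, a contradiction.
\end{proof}

\subsection{Size and running time}\label{sec:size}

With the gap established, it remains to choose $h$ so that the keys account for almost all of the size of the vertex set.

\begin{proposition}\label{prop:size}
One can choose a power of two $h=\Theta(\log s)$ such that, for all large $s$, we have $n\le2^h|\Keys|$ and $H$ is computable in time polynomial in $s$.
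\end{proposition}

\begin{proof}
Whichever constant we choose in $h=\Theta(\log s)$, both $F$ and the length of $Q_j$ are at most $s$ when $s$ is large. The two circuits and their testers thus have size $s^{O(1)}$ with an absolute constant in the exponent. Since $r$, $D$, and $m$ do not depend on $h$, the seeds of a vertex can be chosen in at most $s^{c_1}$ ways, where $c_1$ depends only on $d$ and $\varepsilon$.

Let $h$ be the least power of two with $h\ge2c_1\log s$. There are at most $(h|\Gamma|)^{bm}$ lists of probes, and constantly many parties and angle tables. Hence, for large $s$,
\[n\le O(1)\cdot(h|\Gamma|)^{bm}\cdot2^{h/2}\cdot|\Keys|\le2^h|\Keys|.\]

The sets in Proposition~\ref{prop:keys} are computable in $2^{O(h)}=s^{O(1)}$ time. To decide whether $d$ vertices form a hyperedge, we try all $j\in J$ and all assignments to the constantly many variables in their registers. Register values come from a fixed finite set, so the comparison with $S$ is a table look-up.
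\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a kernel exists. We obtain a short one-round protocol for \psat{} as follows.

The algorithm $\Ask$ builds $H$ and outputs the kernel of $(H,n)$. By Propositions~\ref{prop:size} and~\ref{prop:keys}(i), the message has
\[O(n^{d-1-\varepsilon})\le O(2^{-h}|J|)\]
bits, which is fewer than $|J|$ for large $s$. The function $\reply$ returns a fixed optimal solution of the instance in the message. The algorithm $\Decide$ lifts it to a hitting set of $H$ and answers yes if and only if this set has at most $(1-\gamma)n$ vertices.

Let $\Phi$ point to $i$. If $\psi_i$ is satisfiable, then by Proposition~\ref{prop:yes} and the choice of $\gamma$, the lifted set has size at most
\[(d-\varepsilon)(1/d+\gamma)n<(1-\gamma)n.\]
If $\psi_i$ is unsatisfiable, then by Proposition~\ref{prop:no} it has size more than $(1-\gamma)n$. The protocol is therefore correct, and Proposition~\ref{prop:round} gives \collapse.
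\end{proof}

\section{Conclusion}

Unless \collapse, the best size exponent of an $\alpha$-approximate kernel for \hs{} with $d\ge3$ lies between $d-1$ and $d$ for every $1\le\alpha<d$. At $\alpha=d$, it drops to zero. Thus, there is no continuous interpolation between exact kernelization and approximation for this problem.

Our theorem does not determine the exponent within $[d-1,d]$. It concerns deterministic kernels, as in the definition of Lokshtanov et al.~\cite{LPRS}, and we have not extended Proposition~\ref{prop:round} to randomized ones. Finally, it says nothing about $d=2$: does \textsc{Vertex Cover} have a $(2-\varepsilon)$-approximate kernel with $O(k^{2-\varepsilon})$ bits for some $\varepsilon>0$?

\end{document}
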